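\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Acy}{Acy}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\coloc}{coloc}

\numberwithin{equation}{section}
\begin{document}

\title{$C^{(n)}$-shrewd cardinals and Salce's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
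Salce asked in 1979 whether every cotorsion pair of abelian groups is complete. A positive answer was known to be consistent relative to Vop\v{e}nka's Principle. We show that a positive answer requires large cardinals, and that its exact consistency strength is that of ``Ord is subtle''. The result holds level by level: completeness of the pairs cogenerated by $\mathbf{\Sigma}_{n+1}$ classes implies that there is a proper class of $C^{(n)}$-shrewd cardinals, and in $L$ the converse is true. The same cardinals yield, in $L$, the localization of spectra away from an arbitrary class. Finally, we show that the reflectivity of all colocalizing subcategories of spectra is consistent relative to less than one strong cardinal, so it does not imply the Weak Vop\v{e}nka Principle.
\end{abstract}
\maketitle

\section{Introduction}

Given a class $\cB$ of modules over a ring, let ${}^\perp\cB$ be the class of modules $A$ such that $\Ext^1(A,B)=0$ for all $B\in\cB$, and define $\cA^\perp$ dually. A \emph{cotorsion pair} is a pair of classes $(\cA,\cB)$ with $\cA={}^\perp\cB$ and $\cB=\cA^\perp$. It is \emph{generated} by $\cS$ if $\cB=\cS^\perp$, and \emph{cogenerated} by $\cS$ if $\cA={}^\perp\cS$. It is \emph{complete} if for every module $M$ there is an exact sequence
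$$0\to B\to A\to M\to 0$$
with $A\in\cA$ and $B\in\cB$. We work in ZFC, and classes are definable with parameters. Thus an assertion about all cotorsion pairs is a schema.

Salce \cite{Sa} asked whether every cotorsion pair of abelian groups is complete. Eklof and Trlifaj proved this for the pairs generated by a set \cite{ET2} and, assuming $V=L$, for those cogenerated by a set \cite{ET1}. Eklof and Shelah \cite{ES} forced a negative answer. Cox \cite{Cox} showed that a positive answer is consistent relative to Vop\v{e}nka's Principle (VP). This left open whether any large cardinals are needed and, if so, which ones.

For VP itself the corresponding question has a precise answer. Write $C^{(n)}$ for the class of ordinals $\alpha$ with $V_\alpha\preceq_n V$. Bagaria \cite[Section 4]{B}, building on \cite{BCMR}, showed that VP for $\mathbf{\Sigma}_{n+2}$ classes amounts to the existence of a proper class of $C^{(n)}$-extendible cardinals. This analysis has been used to lower the hypotheses in applications of VP \cite{BCMR}, but it does not tell us what a given application really needs. We shall find the exact requirement for Salce's problem. It is again a hierarchy of $C^{(n)}$-cardinals, although a far weaker one (Definition \ref{defshrewd}).

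\begin{theorem}\label{main}
Let $n\geq1$.
\begin{enumerate}
\item If every cotorsion pair of abelian groups cogenerated by a $\mathbf{\Sigma}_{n+1}$ class is complete, then there is a proper class of $C^{(n)}$-shrewd cardinals.
\item If $V=L$, then the converse holds.
\end{enumerate}
Consequently, a positive answer to Salce's problem is equiconsistent with ``Ord is subtle'', and in $L$ the two are equivalent.
\end{theorem}

Part (2) comes from a short reflection argument together with known results of module theory (Section \ref{secpairs}). Most of the work goes into part (1), where a failure of reflection is turned into an incomplete cotorsion pair (Section \ref{secsalce}).

The reflection argument also applies to stable homotopy theory. Addressing problems raised in \cite{HPS}, Casacuberta, Guti\'errez and Rosick\'y \cite{CGR} deduced from VP that every colocalizing subcategory of spectra is reflective. Casacuberta and Guti\'errez \cite{CG} reduced the hypothesis to the Weak Vop\v{e}nka Principle (WVP), which is equivalent to ``Ord is Woodin'' \cite{BW}. They also proved that WVP is equivalent to the existence of localizations with respect to arbitrary classes of maps. Such localizations need not commute with suspension. We show that those which do are much cheaper.

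\begin{theorem}\label{mainspectra}
$ $
\begin{enumerate}
\item If $V=L$ and Ord is subtle, then the localization of spectra away from any class exists, and it is the localization away from a single spectrum.
\item Relative to a cardinal $\delta$ that is $(\delta+2)$-strong, it is consistent that every colocalizing subcategory of spectra is reflective and singly generated.
\end{enumerate}
\end{theorem}

This is proved in Sections \ref{secspectra} and \ref{seccoloc}. Unlike Theorem \ref{main}, it gives only upper bounds.

\section{$C^{(n)}$-shrewd cardinals}\label{secshrewd}

From now on $n\geq 1$. Recall from \cite[Section 1]{B} that $C^{(n)}$ is a $\Pi_n$ definable club class. In particular, $V_\lambda$ computes $C^{(n)}\cap\lambda$ correctly whenever $\lambda\in C^{(n)}$.

\begin{definition}\label{defshrewd}
An ordinal $\kappa$ is \emph{$C^{(n)}$-shrewd} if whenever $\kappa<\lambda\in C^{(n)}$, $A\subseteq V_\kappa$, and $V_\lambda\models\varphi(A,\kappa)$, there are $\bar\kappa<\bar\lambda<\kappa$ such that $\bar\lambda\in C^{(n)}$ and $V_{\bar\lambda}\models\varphi(A\cap V_{\bar\kappa},\bar\kappa)$.
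\end{definition}

The notion is not new. For $n=1$ these are Rathjen's shrewd cardinals, which L\"ucke \cite{Lu} identified with the strongly unfoldable cardinals. In general they are the $C^{(n)}$-strongly unfoldable cardinals of Bagaria and L\"ucke \cite{BL}.

By \emph{Ord is subtle} we mean the following schema, called ``Ord is essentially subtle'' in \cite{BL}: for every club class $C$ and every class sequence of nonempty sets $E_\alpha\subseteq\mathcal P(\alpha)$, there are $\alpha<\beta$ in $C$ and $A\in E_\beta$ with $A\cap\alpha\in E_\alpha$. It is shown in \cite{BL} that this holds if and only if for every $n$ there is a proper class of $C^{(n)}$-shrewd cardinals. We only use it in the latter form.

The usual argument for indescribable cardinals shows that a $C^{(n)}$-shrewd $\kappa$ is inaccessible. We may also allow a parameter $p\in V_\kappa$ in $\varphi$, by making $\{p\}$ a component of $A$ and asserting that this component is nonempty. Hence, if $\psi$ is $\Pi_n$, $A\subseteq V_\kappa$ and $p\in V_\kappa$, then
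\begin{equation}\label{reflect}
\exists y\,\psi(y,A,\kappa,p)\ \longrightarrow\ \exists\bar\kappa<\kappa\ \exists y\in V_\kappa\ \psi(y,A\cap V_{\bar\kappa},\bar\kappa,p).
\end{equation}

\begin{proposition}\label{down}
If $\kappa$ is $C^{(n)}$-shrewd, then $\kappa\in C^{(n+1)}$, and $\kappa$ is $C^{(n)}$-shrewd in $L$.
\end{proposition}

\begin{proof}
By (\ref{reflect}), $C^{(n)}$ is unbounded in $\kappa$, and every true $\Sigma_{n+1}$ statement with parameters in $V_\kappa$ has a witness in $V_\kappa$. So $\kappa\in C^{(n+1)}$. The class $(C^{(n)})^L$ is $\Pi_n$ definable in $V$, and its members $\lambda$ satisfy $(V_\lambda)^L=L_\lambda$. The second assertion follows by applying (\ref{reflect}) to the statement that some $\lambda>\kappa$ in $(C^{(n)})^L$ satisfies $A\in L_\lambda$ and $L_\lambda\models\varphi(A,\kappa)$.
\end{proof}

When these cardinals run out, we obtain an antichain of sequences having members of every nonzero length. The function $F$ below is modelled on the one in \cite[Theorem 4.12]{B}.

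\begin{lemma}\label{addresses}
Suppose the $C^{(n)}$-shrewd cardinals are bounded. Then there is a $\mathbf{\Sigma}_{n+1}$ function assigning to each ordinal $\xi$ an ordinal $\beta_\xi$ and a nonempty set $Z_\xi$ of sequences of length $\xi$, such that for all $z\in Z_\xi$,
\begin{enumerate}
\item $z(\eta)\in V_{\beta_\eta}$ for every $\eta<\xi$, and
\item $z\restriction\eta\notin Z_\eta$ whenever $0<\eta<\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a bound. For $\alpha>\rho$, let $F(\alpha)$ be the least $\lambda\in C^{(n)}$ above $\alpha$ for which Definition \ref{defshrewd} fails at $\alpha$. Call $(A,\varphi)$ a \emph{counterexample at $\alpha$} if it witnesses the failure for this $\lambda$. Let $C$ be the club class consisting of $0$ and the limit ordinals above $\rho$ that are closed under $F$. Put $\beta_\xi=\min(C\setminus(\xi+1))+\omega$ and $Z_0=\{\emptyset\}$.

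If $0<\xi\in C$, let $Z_\xi$ consist of the sequences
$$\langle(0,\varphi,A\cap V_\eta):\eta<\xi\rangle,$$
where $(A,\varphi)$ is a counterexample at $\xi$. If $\xi\notin C$, let $Z_\xi$ consist of the single sequence with value $(1,\xi)$ at $\max(C\cap\xi)$ and value $(1,0)$ elsewhere.

Clause (1) is clear. Suppose that $0<\eta<\xi$, $z\in Z_\xi$ and $z\restriction\eta\in Z_\eta$. Looking at $z(0)$, we see that $\eta\in C$ if and only if $\xi\in C$. If neither is in $C$, then $z$ takes the value $(1,\eta)$, which it does not. If both are in $C$ and $z$ comes from $(A,\varphi)$, then $(A\cap V_\eta,\varphi)$ is a counterexample at $\eta$. So $V_{F(\eta)}\models\varphi(A\cap V_\eta,\eta)$. As $F(\eta)<\xi$, this contradicts the choice of $(A,\varphi)$.

Finally, if $\lambda\in C^{(n)}$, then any value of $F$ found in $V_\lambda$ is the true one. The pair $(\beta_\xi,Z_\xi)$ is computed from the values of $F$ below $\min(C\setminus(\xi+1))$. So it may be defined as the result of this computation in some $V_\lambda$, $\lambda\in C^{(n)}$, in which the computation can be completed. This definition is $\Sigma_{n+1}$ in $\rho$.
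\end{proof}

We call the members of $Z_\xi$ the \emph{addresses} of level $\xi$.

Notice that if $\delta$ is measurable, then $V_\delta$ has no such system of addresses. Otherwise, choose $z_\xi\in Z_\xi$ for $\xi<\delta$, let $j$ have critical point $\delta$, and let $z$ be the $\delta$-th term of $j(\langle z_\xi:\xi<\delta\rangle)$. By (1) we have $j(z)\restriction\delta=z$. So $z\restriction\xi=z_\xi$ for unboundedly many $\xi<\delta$, contrary to (2). Thus $V_\delta$ satisfies that Ord is subtle.

\section{Cotorsion pairs}\label{secpairs}

Recall that a module $M$ is \emph{filtered} by a class $\cS$ if there is a continuous increasing chain of submodules from $0$ to $M$ whose successive quotients are isomorphic to members of $\cS$. We say that a class $\cA$ is \emph{$\kappa$-deconstructible} if it consists exactly of the modules filtered by its members of cardinality at most $\kappa$. We write $\diamondsuit$ for the assertion that $\diamondsuit_\lambda(S)$ holds for every stationary subset $S$ of every regular uncountable cardinal $\lambda$. This is true in $L$.

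We shall use the following results about modules over a ring $R$. A general reference is \cite{GT}.

\begin{itemize}
\item[(a)] (Eklof's Lemma) A module filtered by ${}^\perp\cB$ belongs to ${}^\perp\cB$. Hence a cotorsion pair whose left class is $\kappa$-deconstructible is generated by a set.
\item[(b)] (\cite{ET2}) The cotorsion pair generated by a set $\cS$ is complete. Its left class ${}^\perp(\cS^\perp)$ consists of the direct summands of the modules filtered by $\cS\cup\{R\}$.
\item[(c)] (Hill's Lemma) Let $\kappa\geq|R|$ be infinite, and let $M$ be filtered by a class $\cS$ of modules of cardinality at most $\kappa$. Then there is a family $\cH$ of submodules of $M$, containing $0$ and closed under sums, with two properties. If $P\subseteq P'$ are in $\cH$, then $P'/P$ is filtered by $\cS$. If $P\in\cH$ and $X\subseteq M$ has cardinality at most $\kappa$, then $P\cup X$ is contained in some $P'\in\cH$ with $|P'/P|\leq\kappa$.
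\item[(d)] (\cite{ET1} for hereditary rings, \cite{ST} in general) Assume $\diamondsuit$. If $B$ has injective dimension at most $1$ and $\kappa\geq 2^{|R|+|B|+\aleph_0}$, then ${}^\perp\{B\}$ is $\kappa$-deconstructible.
\end{itemize}

If $B$ has injective dimension at most $1$, then ${}^\perp\{B\}$ is closed under submodules. This applies to every module over a hereditary ring, and in particular to every abelian group.

The next lemma is a known consequence of (c); see \cite{St}. We include the proof because the exact cardinal bound matters.

\begin{lemma}\label{intersect}
If $\kappa\geq|R|$ is infinite, then an intersection of at most $\kappa$ many $\kappa$-deconstructible classes is $\kappa$-deconstructible.
\end{lemma}

\begin{proof}
Let $M\in\bigcap_{i<\kappa}\cA_i$, and let $\cH_i$ be given by (c) for $\cA_i$. Suppose that $P\in\bigcap_i\cH_i$ and $x\in M$. Starting with $X_0=\{x\}$, choose $P_{k,i}\in\cH_i$ containing $P\cup X_k$ with $|P_{k,i}/P|\leq\kappa$. Then choose a set $X_{k+1}$ of cardinality at most $\kappa$ that generates $\sum_iP_{k,i}$ modulo $P$. The module $P'=\bigcup_{k<\omega}P_{k,i}$ does not depend on $i$. So it belongs to every $\cH_i$, it contains $x$, and $P'/P$ is a member of $\bigcap_i\cA_i$ of cardinality at most $\kappa$. Iterating this step, with unions at limits, gives the required filtration of $M$.
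\end{proof}

\begin{theorem}\label{upper}
Let $\kappa$ be $C^{(n)}$-shrewd, and let $R\in V_\kappa$ be a ring.
\begin{enumerate}
\item Assume $\diamondsuit$. Let $\cB$ be a class of modules of injective dimension at most $1$ that is $\Sigma_{n+1}$ with parameters in $V_\kappa$. Then ${}^\perp\cB={}^\perp(\cB\cap V_\kappa)$, and this class is $\kappa$-deconstructible.
\item Let $R$ be hereditary, and let $\mathfrak S$ be a class of sets of modules that is $\Sigma_{n+1}$ with parameters in $V_\kappa$. Then $\bigcap_{\cS\in\mathfrak S}{}^\perp(\cS^\perp)$ is $\kappa$-deconstructible.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): We first show, without using $\diamondsuit$, that
\begin{equation}\label{small}
\text{if } A\in{}^\perp(\cB\cap V_\kappa)\text{ and }|A|\leq\kappa,\text{ then }A\in{}^\perp\cB.
\end{equation}
We may assume that the underlying set of $A$ is contained in $\kappa$, and regard $A$, with its operations, as a subset of $V_\kappa$. Suppose that $A\notin{}^\perp\cB$. The assertion that $A$ is a module and there is a nonsplit exact sequence $0\to B\to M\to A\to0$ with $B\in\cB$ is $\Sigma_{n+1}$. By (\ref{reflect}), there are $\bar\kappa<\kappa$ and $\bar B\in\cB\cap V_\kappa$ such that $\bar A=A\cap V_{\bar\kappa}$ is a module and $\Ext^1(\bar A,\bar B)\neq0$. Since $\bar A$ is a submodule of $A$, it follows that $\Ext^1(A,\bar B)\neq 0$. This proves (\ref{small}).

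By (d) and Lemma \ref{intersect}, ${}^\perp(\cB\cap V_\kappa)$ is $\kappa$-deconstructible. By (\ref{small}) and (a), it is contained in ${}^\perp\cB$. The other inclusion is trivial.

(2): The class $\cB=\bigcup_{\cS\in\mathfrak S}\cS^\perp$ is $\Sigma_{n+1}$, and the intersection in question is ${}^\perp\cB$. Let $\cS\in\mathfrak S\cap V_\kappa$. By (b), every member of ${}^\perp(\cS^\perp)$ is filtered by submodules of members of $\cS\cup\{R\}$. So ${}^\perp(\cS^\perp)$ is $\kappa$-deconstructible, and hence so is
$$\cA=\bigcap\{{}^\perp(\cS^\perp):\cS\in\mathfrak S\cap V_\kappa\}.$$
Since $\kappa\in C^{(n+1)}$, every member of $\cB\cap V_\kappa$ lies in $\cS^\perp$ for some $\cS\in\mathfrak S\cap V_\kappa$. Thus $\cA\subseteq{}^\perp(\cB\cap V_\kappa)$, and (\ref{small}) and (a) yield $\cA={}^\perp\cB$.
\end{proof}

\section{Salce's problem}\label{secsalce}

We now prove a converse to Theorem \ref{upper}. Until the end of the proof of Theorem \ref{lower}, we assume that the $C^{(n)}$-shrewd cardinals are bounded, and we fix $Z_\xi$ and $\beta_\xi$ as in Lemma \ref{addresses}.

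We shall build arbitrarily large abelian groups with operators. Their basis elements will be transfinite sequences, and one fixed set of operators has to make every coordinate rigid. This is what the addresses are for: the operators act at coordinate $\xi$ when the earlier coordinates spell an address of level $\xi$. Afterwards we remove the operators.

Define by recursion sets $T_\xi$, $K_\xi$ and $I_\xi$ as follows. Let $T_\xi=\prod_{\eta<\xi}I_\eta$. Let $K_\xi=V_{\beta+2}$, where $\beta$ is the least limit ordinal such that $\beta\geq\beta_\xi$ and $T_\xi\in V_\beta$. Let $I_\xi=(K_\xi)^\omega$. We identify each element of $K_\eta$ with a constant sequence in $I_\eta$, so that $Z_\xi\subseteq T_\xi$.

There are three kinds of \emph{instructions}. For every $\xi$, an instruction sends each $(z,a)\in Z_\xi\times I_\xi$ either to an element of $T_{\xi+1}=T_\xi\times I_\xi$ or to $0$.
\begin{itemize}
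\item For $s\in\omega^\omega$, the \emph{substitution} $s$ sends $(z,a)$ to $(z,a\circ s)$.
\item For a formula $\varphi(v_0,\dots,v_k)$, the \emph{test} $\varphi$ fixes $(z,a)$ if $\varphi(a(0),\dots,a(k))$ holds in $\langle K_\xi,\in\rangle$, and sends it to $0$ otherwise.
\item The \emph{jump} sends $(z,a)$ to $(a(0),\langle a(1),a(2),\dots\rangle)$ if $a(0)\in T_\xi$, and to $0$ otherwise.
\end{itemize}
Let $\Omega$ consist of two copies of the set of instructions. The first copy is used at level $0$, and the second at all other levels. An \emph{$\Omega$-module} is a free abelian group with a family of endomorphisms, called \emph{operators}, indexed by $\Omega$. We write $\Z[S]$ and $\Q[S]$ for the free abelian group and the vector space with basis $S$, and $\Q P$ for $\Q\otimes P$.

\begin{definition}
A \emph{$\theta$-module} is an $\Omega$-module of the form $\Z[T_\theta]\otimes M$, with $M$ free, that satisfies the following. Suppose that $x\in T_\theta$, $\xi<\theta$ and $x\restriction\xi\in Z_\xi$, and that $t$ is an instruction from the copy used at level $\xi$. Then
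$$t(x\otimes m)=x'\otimes m\quad\text{for all }m\in M,$$
where $x'$ is obtained from $x$ by replacing $x\restriction(\xi+1)$ with its image under $t$. If that image is $0$, then $x'=0$.
\end{definition}

By Lemma \ref{addresses} (2), for any given $x$ and $t$ at most one $\xi$ imposes a requirement. So there is a $\theta$-module $X_\theta$, with underlying group $\Z[T_\theta]$, in which $t(x)=0$ whenever no value is prescribed. The same clause shows that
\begin{equation}\label{dead}
\text{if }\theta>0,\text{ then in }X_\theta\text{ the second copy of each instruction kills }Z_\theta.
\end{equation}
If $\xi<\theta$, we regard every $\theta$-module as a $\xi$-module, by absorbing the coordinates in $[\xi,\theta)$ into $M$.

The next notion describes what is induced on the domain of a map into a filtered object. Let $P$ be a rational vector space with operators. A \emph{layering} of $P$ consists of a continuous increasing chain $\langle Y^\gamma:\gamma\leq\delta\rangle$ of invariant subspaces with $Y^\delta=P$, together with linear maps
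$$f_\gamma:Y^{\gamma+1}\to Q_\gamma\qquad(\gamma<\delta)$$
that commute with the operators and satisfy $\ker f_\gamma=Y^\gamma$. We call the $Q_\gamma$ the \emph{targets}, and $Y^0$ the \emph{kernel}, of the layering. The \emph{rank} of $v\in P$ is the least $\gamma$ with $v\in Y^\gamma$. It is $0$ or a successor ordinal.

Suppose that $P=\Q[S]\otimes M$ and $Q_\gamma=\Q[S]\otimes N_\gamma$ for all $\gamma$. We say that the layering is \emph{constant on $S$} if there are a continuous increasing chain of subspaces $\langle M^\gamma:\gamma\leq\delta\rangle$ with $M^\delta=M$, and linear maps $g_\gamma:M^{\gamma+1}\to N_\gamma$ with kernel $M^\gamma$, such that
$$\Q[S]\otimes M^\gamma\subseteq Y^\gamma\quad\text{and}\quad f_\gamma\text{ extends }\id\otimes g_\gamma .$$
These inclusions are then equalities. Indeed, if $v$ lies in $\Q[S]\otimes M^{\gamma+1}$ but not in $\Q[S]\otimes M^\gamma$, then $f_\gamma(v)\neq0$, so $v\notin Y^\gamma$.

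We first deal with a single coordinate. The use of countable subsets to control finite linear combinations of maps is taken from Prze\'zdziecki \cite{Pr}.

\begin{lemma}\label{block}
Let $K=V_{\beta+2}$, and let the substitutions and tests act on spaces of the form $\Q[K^\omega]\otimes M$ through the first factor. Every layering of such a space, with targets of the same form, is constant on $K^\omega$.
\end{lemma}

\begin{proof}
Fix $m\in M$, and let $r(a)$ be the rank of $a\otimes m$. Write $b\leq a$ if $\ran b\subseteq\ran a$. In that case $b=a\circ s$ for some $s$, so $r(b)\leq r(a)$. Every countable subset of $K^\omega$ has an upper bound for $\leq$.

Suppose that $r(a)\leq\gamma+1$. Since $f_\gamma$ commutes with the tests, every sequence occurring in $f_\gamma(a\otimes m)$ satisfies the same formulas as $a$. So it equals $e\circ a$ for a unique partial elementary map $e:\ran a\to K$. Let $F_a$ be the finite set of these maps, and let $m_e\neq0$ be the coefficient of $e\circ a$. Applying substitutions, we get
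\begin{equation}\label{expand}
f_\gamma(b\otimes m)=\sum_{e\in F_a}(e\circ b)\otimes m_e\quad\text{for all }b\leq a.
\end{equation}

We claim that $r$ has a greatest value. Otherwise, there are $a_0\leq a_1\leq\cdots$ with strictly increasing ranks. Let $a$ enumerate the union of their ranges, and let $r(a)=\gamma+1$. Then $F_a\neq\emptyset$, and for large $k$ its members have distinct restrictions to $\ran a_k$. For such $k$, (\ref{expand}) gives $f_\gamma(a_k\otimes m)\neq0$. This is impossible, because $r(a_k)\leq\gamma$.

Suppose that the greatest value is $\gamma+1$. Then $F_a$ is defined, for this $\gamma$, for every $a$. By (\ref{expand}), if $b\leq a$, then each member of $F_b$ is a restriction of a member of $F_a$. So $|F_a|$ is monotone in $a$. As countable sets have upper bounds, it attains a maximum at some $a^*$, and this maximum is positive. If $a^*\leq b\leq a$, then restriction must be a bijection from $F_a$ to $F_b$ that preserves coefficients. Hence the members of the sets $F_a$, for $a\geq a^*$, fit together into elementary embeddings of $K$ into itself. By Kunen's Theorem \cite{Ku}, the identity is the only such embedding. Using (\ref{expand}) once more, we find $m'\neq0$ such that
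$$f_\gamma(a\otimes m)=a\otimes m'\quad\text{for all }a\in K^\omega.$$

In particular $r$ is constant, as it also is when its greatest value is $0$. Therefore $M^\gamma=\{m:a\otimes m\in Y^\gamma\}$ does not depend on $a$, and the equation $f_\gamma(a\otimes m)=a\otimes g_\gamma(m)$ defines the required maps $g_\gamma$.
\end{proof}

\begin{proposition}\label{rigid}
Let $\theta$ be a successor ordinal. Consider a layering of $\Q X_\theta$ whose targets have the form $\Q P$, where $P$ is either a $\theta$-module or $X_\eta$ for some successor ordinal $\eta<\theta$. Then its kernel is $0$ or $\Q X_\theta$.
\end{proposition}

\begin{proof}
By deleting repetitions from the chain, we may assume that every $f_\gamma$ is nonzero. A space $\Q[T_\xi]\otimes M$ is graded by $T_\xi$, the component of degree $x$ being $x\otimes M$. We prove the following by induction on $\xi\leq\theta$.
\begin{itemize}
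\item[(i)] No target comes from an $X_\eta$ with $\eta<\xi$. So all targets come from $\xi$-modules.
\item[(ii)] Each $Y^\gamma$ is a $T_\xi$-graded subspace, and each $f_\gamma$ preserves degrees.
\item[(iii)] If $\xi$ is a successor ordinal, then the layering is constant on $T_\xi$.
\end{itemize}

The case $\xi=0$ is trivial. Let $\xi$ be a limit ordinal. Then (i) is immediate. A vector has only finitely many nonzero components, and their degrees are already distinct when restricted to some $\eta<\xi$. So each $Y^\gamma$ is graded. If $v$ has degree $x$, then $f_\gamma(v)$ has degree $x\restriction\eta$ for all $\eta<\xi$, and so it has degree $x$.

Now assume the assertions for some $\xi<\theta$, and choose $z\in Z_\xi$. Suppose that $\xi$ is a successor ordinal and the target $Q_\gamma$ is $\Q X_\xi$. By (iii), $f_\gamma=\id\otimes g_\gamma$, so there is $m$ with $f_\gamma(z\otimes m)=z$. The second copy of the identity substitution fixes $z\otimes m$ in $\Q X_\theta$. By (\ref{dead}), it kills $z$ in $\Q X_\xi$. This contradiction proves (i) for $\xi+1$.

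We can therefore write $\Q X_\theta=\Q[T_{\xi+1}]\otimes M$, and similarly for the targets. By (ii), the components of degree $z$ form a layering of $\Q[I_\xi]\otimes M$ with respect to the substitutions and tests used at level $\xi$. Lemma \ref{block} provides subspaces $M^\gamma$ and maps $g_\gamma$ such that
\begin{equation}\label{const}
x\otimes M^\gamma\subseteq Y^\gamma\quad\text{and}\quad f_\gamma(x\otimes m)=x\otimes g_\gamma(m)\ \text{ for }m\in M^{\gamma+1},
\end{equation}
whenever $x\in\{z\}\times I_\xi$. Since $T_\xi\subseteq K_\xi$, every element of $T_{\xi+1}$ is the image of such an $x$ under the jump. Applying the jump, we obtain (\ref{const}) for all $x\in T_{\xi+1}$. This is (iii) for $\xi+1$, and (ii) follows from it.

For $\xi=\theta$, (iii) says that $Y^0=\Q[T_\theta]\otimes M^0$ for some subspace $M^0$ of $\Q$.
\end{proof}

We next remove the operators, using $p$-adic numbers in the manner of Corner \cite{Co}. Given an $\Omega$-module $P$, let $U_i(P)$, for $i\in J$, list the following subgroups of $P^2$: the two summands $P\oplus0$ and $0\oplus P$, the diagonal, and the graphs of the operators. The index set $J$ has cardinality $2^{\aleph_0}$, so we may fix algebraically independent $2$-adic integers $\pi_i\in\Z_2$, for $i\in J$. Inside $\Q_2\otimes P^2$, let
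$$W(P)=\Q P^2\oplus\bigoplus_{i\in J}\pi_i\,\Q U_i(P)\quad\text{and}\quad G(P)=W(P)\cap(\Z_2\otimes P^2).$$
Thus $G(P)$ is a pure subgroup of $\Z_2\otimes P^2$ that contains $P^2$. It is torsion-free and $3$-divisible. It is also \emph{$2$-reduced}, i.e., no nonzero element is divisible by all powers of $2$. Since $\Q_2=\Q+\Z_2$, there is a natural exact sequence
$$0\to G(P)\to W(P)\oplus(\Z_2\otimes P^2)\to\Q_2\otimes P^2\to0.$$
Each $U_i(P)$ is naturally isomorphic to $P$. It follows that $G$ preserves short exact sequences and unions of chains. Finally, comparing coefficients of monomials in the $\pi_j$ shows that
\begin{equation}\label{corner}
\text{if }y\in G(P)\text{ and }\pi_iy\in G(P),\text{ then }y\in\Q U_i(P).
\end{equation}

\begin{lemma}\label{transfer}
Let $\mathcal Q$ be a class of $\Omega$-modules, and let $N$ be an abelian group filtered by $\{\Z\}\cup\{G(Q):Q\in\mathcal Q\}$. If $h:G(P)\to N$ is a nonzero homomorphism, then $\Q P$ has a layering with targets of the form $\Q Q$, $Q\in\mathcal Q$, whose kernel is a proper subspace containing every $v\in P$ with $h(v,0)=0$.
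\end{lemma}

\begin{proof}
Let $\langle N^\gamma:\gamma\leq\delta\rangle$ be the filtration, and let $G^\gamma=h^{-1}(N^\gamma)$. A group filtered by torsion-free $2$-reduced groups is itself torsion-free and $2$-reduced. So this is true of $N/N^\gamma$, and hence of $G(P)/G^\gamma$. In particular, $G^\gamma$ is pure in $G(P)$, and therefore $3$-divisible. Thus $G^{\gamma+1}=G^\gamma$ whenever $N^{\gamma+1}/N^\gamma\cong\Z$, and we delete these steps. At the remaining steps we have maps $h_\gamma:G^{\gamma+1}\to G(Q_\gamma)$ with kernel $G^\gamma$, where $Q_\gamma\in\mathcal Q$.

Choose integers $c_k\equiv\pi_i\pmod{2^k}$. For $u\in U_i(P)$ we have $\pi_iu-c_ku\in2^kG(P)$. Since $G(P)/G^\gamma$ is $2$-reduced, $u\in G^\gamma$ implies $\pi_iu\in G^\gamma$. Similarly, if $u\in G^{\gamma+1}$, then $h_\gamma(\pi_iu)=\pi_ih_\gamma(u)$, because $G^{\gamma+1}$ is pure and $\Z_2\otimes Q_\gamma^2$ is $2$-reduced. So by (\ref{corner}),
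\begin{equation}\label{respect}
h_\gamma\bigl(U_i(P)\cap G^{\gamma+1}\bigr)\subseteq\Q U_i(Q_\gamma).
\end{equation}

Suppose that $i,j\in J$ are such that $U_i(Q)\cap U_j(Q)=0$ for all $Q$. If $u\in U_i(P)$, $u'\in U_j(P)$ and $u-u'\in G^\gamma$, then $u,u'\in G^\gamma$. For otherwise both lie in $G^{\beta+1}\setminus G^\beta$ for some $\beta\geq\gamma$, and $h_\beta(u)=h_\beta(u')\neq0$, contrary to (\ref{respect}).

Let $P^\gamma=\{v\in P:(v,0)\in G^\gamma\}$. We apply the last observation twice. If $v\in P^\gamma$ and $t$ is an operator or the identity, then from $(v,tv)-(0,tv)=(v,0)$ we get $(v,tv),(0,tv)\in G^\gamma$. If $(0,w)\in G^\gamma$, then from $(w,w)-(w,0)=(0,w)$ we get $w\in P^\gamma$. So $P^\gamma$ is invariant and $(P^\gamma)^2\subseteq G^\gamma$.

By (\ref{respect}) for the two summands and the diagonal, there is a homomorphism $f_\gamma:P^{\gamma+1}\to\Q Q_\gamma$ with $h_\gamma(v,w)=(f_\gamma v,f_\gamma w)$ for $v,w\in P^{\gamma+1}$. Its kernel is $P^\gamma$. By (\ref{respect}) for the graphs, it commutes with the operators. Tensoring with $\Q$ gives a layering with kernel $\Q P^0$.

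If $\Q P^0=\Q P$, then the pure subgroup $G^0$ contains $P^2$, and hence every $\pi_iU_i(P)$. It is then all of $G(P)$, contrary to $h\neq0$.
\end{proof}

\begin{theorem}\label{lower}
Suppose the $C^{(n)}$-shrewd cardinals are bounded. Then there is a $\mathbf{\Sigma}_{n+1}$ class $\mathfrak S$ of sets of abelian groups such that the cotorsion pair cogenerated by the $\mathbf{\Sigma}_{n+1}$ class $\bigcup_{\cS\in\mathfrak S}\cS^\perp$ is not complete.
\end{theorem}

\begin{proof}
In this proof, $\theta$ and $\eta$ range over successor ordinals. Let $\cS_\theta$ be the set of groups $G(P)$, where $P$ is either $X_\eta$ for some $\eta<\theta$, or a $\theta$-module with underlying group $\Z[T_\theta]\otimes\Z[\nu]$ for some cardinal $\nu\leq|T_\theta|$. Let $\mathfrak S$ be the class of all the $\cS_\theta$. Given the $\pi_i$ and $\langle(\beta_\xi,Z_\xi):\xi\leq\theta\rangle$, the set $\cS_\theta$ is computed correctly in any $V_\lambda$, $\lambda\in C^{(1)}$, that contains these data. So $\mathfrak S$ and $\bigcup_\theta\cS_\theta^\perp$ are $\mathbf{\Sigma}_{n+1}$. The left class of our cotorsion pair is
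$$\cA=\bigcap_\theta{}^\perp(\cS_\theta^\perp).$$

We claim that $G(X_\eta)\in\cA$ for every $\eta$. If $\eta<\theta$, then $G(X_\eta)\in\cS_\theta$. If $\eta\geq\theta$, write $X_\eta=\Z[T_\theta]\otimes\Z[D]$, where $D=\prod_{\theta\leq\xi<\eta}I_\xi$. Call $D'\subseteq D$ \emph{closed} if $\Z[T_\theta]\otimes\Z[D']$ is invariant. Unions of closed sets are closed. Since $|\Omega|\leq|T_\theta|$, every point of $D$ lies in a closed set of cardinality at most $|T_\theta|$. So $X_\eta$ is filtered by $\theta$-modules of cardinality at most $|T_\theta|$. Hence $G(X_\eta)$ is filtered by $\cS_\theta$, and the claim follows from Eklof's Lemma.

Suppose that there is an exact sequence $0\to B\to A\to\Q\to0$ with $A\in\cA$ and $B\in\cA^\perp$. Choose $\theta$ with $|T_\theta|>|A|$. The group $G(X_\theta)$ is nonzero and torsion-free, so it has a nonzero homomorphism to $\Q$. By the claim, this lifts to a nonzero homomorphism $h:G(X_\theta)\to A$.

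By (b) of Section \ref{secpairs}, $A$ is a subgroup of a group filtered by $\cS_\theta\cup\{\Z\}$. So Lemma \ref{transfer} applies to $h$, and yields a layering of $\Q X_\theta$ whose kernel is a proper subspace. By Proposition \ref{rigid}, that kernel is $0$. Therefore $v\mapsto h(v,0)$ embeds $X_\theta$ into $A$, which contradicts the choice of $\theta$.
\end{proof}

Theorems \ref{upper} and \ref{lower} combine to characterize the $C^{(n)}$-shrewd hierarchy in algebraic terms.

\begin{corollary}\label{equiv}
For each $n\geq1$, the following are equivalent:
\begin{enumerate}
\item There is a proper class of $C^{(n)}$-shrewd cardinals.
\item For every hereditary ring and every $\mathbf{\Sigma}_{n+1}$ class $\mathfrak S$ of sets of modules, the cotorsion pair with left class $\bigcap_{\cS\in\mathfrak S}{}^\perp(\cS^\perp)$ is generated by a set.
\item Every such cotorsion pair of abelian groups is complete.
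\end{enumerate}
Each of the next two statements implies them, and is equivalent to them under $\diamondsuit$:
\begin{enumerate}
\item[(4)] Over a hereditary ring, every cotorsion pair cogenerated by a $\mathbf{\Sigma}_{n+1}$ class is generated by a set.
\item[(5)] Every cotorsion pair of abelian groups cogenerated by a $\mathbf{\Sigma}_{n+1}$ class is complete.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{upper} gives (1)$\Rightarrow$(2), and also (1)$\Rightarrow$(4) under $\diamondsuit$. Fact (b) gives (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5). By Theorem \ref{lower}, each of (3) and (5) implies (1).
\end{proof}

\begin{corollary}
If every cotorsion pair of abelian groups is complete, then Ord is subtle. If Ord is subtle, then in $L$ every cotorsion pair over a hereditary ring is generated by a set, and hence is complete.
\end{corollary}

\begin{proof}
Apply Corollary \ref{equiv} for all $n$, using Proposition \ref{down} to pass to $L$.
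\end{proof}

This completes the proof of Theorem \ref{main}. Observe that a negative answer to Salce's problem needs no forcing: it holds in every model of ZFC without a proper class of inaccessible cardinals.

\section{Localizations of spectra}\label{secspectra}

We now work in the stable homotopy category. Recall that a full triangulated subcategory is \emph{localizing} if it is closed under coproducts, and \emph{colocalizing} if it is closed under products. For classes $\cE$ and $\mathcal X$ of spectra, put
$$\Acy(\cE)=\{X:[X,\Sigma^kE]=0\text{ for all }E\in\cE,\ k\in\Z\},$$
$$\Null(\mathcal X)=\{E:[X,\Sigma^kE]=0\text{ for all }X\in\mathcal X,\ k\in\Z\}.$$
A \emph{localization away from $\mathcal X$} is a reflection onto $\Null(\mathcal X)$. It exists when $\mathcal X$ is a set. Indeed, by Bousfield \cite{Bo}, each spectrum $X$ then lies in a triangle $CX\to X\to LX$, with $CX$ in the localizing subcategory generated by $\mathcal X$ and $LX\in\Null(\mathcal X)$.

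Let $\mathcal F$ be a skeleton of the homotopy category of finite spectra. It is countable. Let $\mathcal M$ be the category of additive functors from $\mathcal F^{op}$ to abelian groups, and put $hX=[-,X]\in\mathcal M$. We need the following consequences of Brown--Adams representability (see \cite{CS}). Up to isomorphism, the objects $hX$ are the \emph{exact} functors, i.e., those taking triangles to exact sequences. Each of them has injective dimension at most $1$. Moreover, there is an exact sequence
\begin{equation}\label{uct}
0\to\Ext^1(h\Sigma X,hE)\to[X,E]\to\Hom(hX,hE)\to0 .
\end{equation}

To apply Section \ref{secpairs}, let $R$ be the countable ring obtained by adjoining a unit to $\bigoplus_{F,F'\in\mathcal F}[F,F']$, and let $e_F\in R$ be the identity map of $F$. We identify $\mathcal M$ with the class of right $R$-modules $M$ such that $M=\bigoplus_FMe_F$. The exact functor $M\mapsto\bigoplus_FMe_F$, from $R$-modules to $\mathcal M$, has an exact right adjoint $N\mapsto N^+=\prod_FNe_F$. So $(hE)^+$ has injective dimension at most $1$ over $R$, and
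$$\Ext^1_R(M,(hE)^+)\cong\Ext^1_{\mathcal M}(M,hE)\quad\text{for }M\in\mathcal M.$$
The class of exact functors is $\kappa$-deconstructible for every infinite $\kappa$. This is because it is closed under extensions, unions of chains, and quotients by exact subfunctors, and every element of an exact functor lies in a countable exact subfunctor.

\begin{theorem}\label{acyclics}
Assume $\diamondsuit$. Let $\kappa$ be $C^{(n)}$-shrewd, and let $\cE$ be a class of spectra that is $\Sigma_{n+1}$ with parameters in $V_\kappa$. Then the localizing subcategory $\Acy(\cE)$ is generated by a single spectrum. Moreover, it equals $\Acy(\{E\})$ for some product $E$ of members of $\cE$.
\end{theorem}

\begin{proof}
Let $\cE'$ be any class with $\cE\cap V_\kappa\subseteq\cE'\subseteq\cE$. Let $\cA$ be the class of exact functors $M$ such that $\Ext^1(M,h\Sigma^kE)=0$ for all $E\in\cE'$ and $k\in\Z$. We apply Theorem \ref{upper} (1) to
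$$\cB=\{(h\Sigma^kE)^+:E\in\cE,\ k\in\Z\}.$$
Since $\kappa\in C^{(n+1)}$, every member of $\cB\cap V_\kappa$ comes from some $E\in\cE\cap V_\kappa$. So $\cA$ is the class of exact functors in ${}^\perp\cB$. By Lemma \ref{intersect}, it is $\kappa$-deconstructible.

Let $X\in\Acy(\cE')$ be nonzero. By (\ref{uct}), $hX\in\cA$. So $hX$ has a nonzero subfunctor $M\in\cA$, of cardinality at most $\kappa$, with $hX/M\in\cA$. For $E\in\cE'$, both outer terms of the exact sequence
$$\Hom(hX,h\Sigma^kE)\to\Hom(M,h\Sigma^kE)\to\Ext^1(hX/M,h\Sigma^kE)$$
vanish. Write $M=hX'$. By (\ref{uct}), $X'\in\Acy(\cE')$, and the inclusion of $M$ comes from a nonzero map $X'\to X$.

Let $\mathcal X$ be a set of representatives for the spectra $X'\in\Acy(\cE')$ with $|hX'|\leq\kappa$. If $X\in\Acy(\cE')$, then its localization away from $\mathcal X$ lies in both $\Acy(\cE')$ and $\Null(\mathcal X)$. By the preceding paragraph it is zero. Hence $\mathcal X$ generates $\Acy(\cE')$, and so does the coproduct of its members.

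Taking $\cE'=\cE$ gives the first assertion. For the second, choose $\theta\geq\kappa$ so large that $\Acy(\cE\cap V_\theta)$ and $\Acy(\cE)$ have the same members $X$ with $|hX|\leq\kappa$. This is possible because such spectra form a set up to equivalence. The two subcategories then have the same generators, so they are equal.
\end{proof}

\begin{corollary}\label{away}
Assume $\diamondsuit$ and that Ord is subtle. Then for every class $\mathcal X$ of spectra there is a spectrum $A$ with $\Null(\mathcal X)=\Null(\{A\})$. In particular, the localization away from $\mathcal X$ exists.
\end{corollary}

\begin{proof}
Let $\cE=\Null(\mathcal X)$, and let $A$ generate $\Acy(\cE)$. Since $\mathcal X\subseteq\Acy(\cE)$, we have $\cE=\Null(\Acy(\cE))=\Null(\{A\})$.
\end{proof}

This proves Theorem \ref{mainspectra} (1).

\section{On colocalizing subcategories}\label{seccoloc}

Corollary \ref{away} deals with the colocalizing subcategories of the form $\Null(\mathcal X)$. To deal with all of them, we have to construct reflections using only products and fibres. Let $\coloc(E)$ be the smallest colocalizing subcategory containing $E$. It is closed under retracts and homotopy limits.

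Let us call $\kappa$ \emph{capturing} if every subset of $V_{\kappa+1}$ belongs to the ultrapower of $V$ by some normal measure on $\kappa$. This is an instance of the local capturing property of Habi\v{c} and Honz\'{\i}k \cite{HH}. In the next proof, the idea of composing an elementary embedding with a projection comes from the product reflection arguments of \cite{BW}.

\begin{proposition}\label{tower}
If there is a proper class of capturing cardinals, then for every spectrum $E$ the subcategory $\coloc(E)$ is reflective and equals $\Null(\Acy(\{E\}))$.
\end{proposition}

\begin{proof}
We use symmetric spectra of simplicial sets with the injective stable model structure \cite{HSS}, in which every object is cofibrant. Replacing $E$ by $\prod_{k\in\Z}\Sigma^kE$, we may assume that $E\simeq\Sigma E$. We take $E$ fibrant, and fix a fibration $P\to E$ with $P$ contractible.

Let $X$ be fibrant, and let $\kappa$ be capturing with $X,P,E\in V_\kappa$. Define a tower of fibrations $\langle X_\gamma:\gamma\leq\kappa\rangle$ as follows. Put $X_0=X$, and take inverse limits at limit stages. Given $X_\gamma$, let $H$ be the set of all maps of symmetric spectra $X_\gamma\to E$. Let $X_{\gamma+1}$ be the pullback of $P^H\to E^H$ along the evaluation map $X_\gamma\to E^H$. By induction, $X_\gamma\in V_\kappa$ for $\gamma<\kappa$, and the homotopy fibre of $X_\gamma\to X$ lies in $\coloc(E)$ for $\gamma\leq\kappa$.

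We claim that every map $f:X_\kappa\to E$ lifts to $P$. The simplices of $X_\kappa$ are threads $x=\langle x_\gamma:\gamma<\kappa\rangle$, which belong to $V_{\kappa+1}$. So there is an elementary embedding $j:V\to M$ with critical point $\kappa$ and $f\in M$. Let $\langle X'_\gamma:\gamma\leq j(\kappa)\rangle$ be the image of the tower. Since $V_{\kappa+1}\subseteq M$, we have $X'_\gamma=X_\gamma$ for all $\gamma\leq\kappa$. Also, $j(x)_\kappa=x$ for every thread $x$. Therefore
$$x\longmapsto j(x)_{\kappa+1}$$
is a map of symmetric spectra, and it is a section of the projection $X'_{\kappa+1}\to X_\kappa$. As $f\in M$, the composite of this projection with $f$ lifts to $P$, by the construction of $X'_{\kappa+1}$. Composing with the section proves the claim.

Thus $X_\kappa\in\Acy(\{E\})=\Acy(\coloc(E))$, and there is a triangle $X_\kappa\to X\to Y$ with $Y\in\coloc(E)$. So $X\to Y$ is a reflection. If $X\in\Null(\Acy(\{E\}))$, then the first map of the triangle is zero, and $X$ is a retract of $Y$.
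\end{proof}

\begin{theorem}\label{coloc}
Assume $\diamondsuit$, that Ord is subtle, and that there is a proper class of capturing cardinals. Then every colocalizing subcategory of spectra is reflective and has the form $\coloc(E)$.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be colocalizing. By Theorem \ref{acyclics}, $\Acy(\mathcal K)=\Acy(\{E\})$ for some $E\in\mathcal K$. By Proposition \ref{tower},
$$\mathcal K\subseteq\Null(\Acy(\{E\}))=\coloc(E)\subseteq\mathcal K,$$
and this subcategory is reflective.
\end{proof}

It remains to check that the hypotheses are jointly consistent. The methods are standard; see \cite{Cu} for the lifting arguments.

\begin{proposition}\label{consistent}
The hypotheses of Theorem \ref{coloc} are consistent relative to a cardinal $\delta$ that is $(\delta+2)$-strong.
\end{proposition}

\begin{proof}
After the usual preliminary forcing we may assume the GCH. Let $j:V\to M$ have critical point $\delta$, with $V_{\delta+2}\subseteq M$. Then $M$ is correct about whether $\delta$ is capturing, and an argument of Solovay (see \cite{HH}) shows that it is. Namely, let $k:M_U\to M$ be the factor embedding from the ultrapower by the derived normal measure. If $\delta$ is not capturing in $M$, then $M_U$ has a counterexample $A$. But then $k(A)=A$ is a counterexample in $M$, although $A\in M_U$. It follows that $\delta$ is capturing and a limit of capturing cardinals.

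Let $G$ be generic for the Easton support iteration $\mathbb P$ that forces with $\mathrm{Add}(\lambda,\lambda^+)$ at each regular uncountable $\lambda\leq\delta^+$. Cofinalities and the GCH are preserved. Moreover, $\diamondsuit_\lambda(S)$ holds in $V[G]$ for every such $\lambda$ and every stationary $S\subseteq\lambda$. Indeed, $S$ appears before some of the Cohen subsets of $\lambda$ have been added, and any of those codes a $\diamondsuit_\lambda(S)$-sequence.

We show that every capturing $\kappa\leq\delta$ remains capturing. It suffices to capture a given $A\subseteq\kappa^+$ in $V[G]$. This set has a name, of hereditary cardinality $\kappa^+$, for the forcing $\mathbb P_{\kappa+1}*\mathrm{Add}(\kappa^+,\beta)$, for some $\beta<\kappa^{++}$. Choose a normal ultrapower $i:V\to N$ such that $N$ contains this name and a surjection of $\kappa^+$ onto $\beta$.

The iteration $i(\mathbb P_\kappa)$ begins with $\mathbb P_{\kappa+1}*\mathrm{Add}(\kappa^+,(\kappa^{++})^N)$, and for this part we use the restriction of $G$. The resulting extension of $N$ contains $A$ and is closed under $\kappa$-sequences. The rest of $i(\mathbb P_\kappa)$ is $\kappa^+$-closed, and only $\kappa^+$ many of its maximal antichains lie in that extension. So we can build a generic filter for it, and lift $i$ through $\mathbb P_\kappa$.

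Let $g$ be the generic filter at stage $\kappa$. Each of the $\kappa^+$ many maximal antichains of $i(\mathrm{Add}(\kappa,\kappa^+))$ in the target model is contained in $i(\mathrm{Add}(\kappa,\alpha))$ for some $\alpha<\kappa^+$. Each $\bigcup i''(g\restriction\alpha)$ is a condition in that model. So we can meet these antichains by a descending sequence of conditions compatible with $i''g$, and lift $i$ through stage $\kappa$. The remaining forcing adds no $\kappa$-sequences, so the image of its generic filter generates a generic filter. The lifted embedding is a normal ultrapower of $V[G]$ whose target contains $A$.

In particular, $\delta$ is measurable in $V[G]$. By the remark at the end of Section \ref{secshrewd}, $(V_\delta)^{V[G]}$ satisfies all three hypotheses.
\end{proof}

This proves Theorem \ref{mainspectra} (2). Now, WVP implies that there are strong cardinals \cite{BW}, and so it proves the consistency of the hypothesis of Proposition \ref{consistent}. By the second incompleteness theorem we obtain the following.

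\begin{corollary}
If ZFC together with the reflectivity of all colocalizing subcategories of spectra is consistent, then it does not prove WVP.
\end{corollary}

In sum, the $C^{(n)}$-shrewd cardinals measure Salce's problem level by level, just as the $C^{(n)}$-extendible cardinals measure VP. Theorem \ref{lower} also gives a lower bound for the completeness of all cotorsion pairs over all rings. Our upper bound, however, relies on closure under submodules, and we have not determined the exact strength of that more general statement.

\end{document}
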